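\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diamd}{\blacklozenge}

\title{Rigidity of topological and symplectic\\ line arrangements with three pencils}
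\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Latin square of order $d$ prescribes an incidence pattern for $3d$ lines grouped into three pencils. Adding the triangle that joins the centers of the pencils gives the Dowling geometry of the square. These patterns have the Hirzebruch property, and numerically they look just like the monomial reflection arrangements, which arise from the cyclic group. We prove that a Dowling geometry is realized by locally flat spheres of degree one in $\CP^2$ only when its Latin square is cyclic. For symplectic spheres, the same conclusion holds without the triangle. As an application, we classify the combinatorial types of locally flat line arrangements with at least three modular points.

The proof shows that three disjoint homologous configurations of spheres in a blow-up of $\CP^2$ retain two homological features of the fibers of a holomorphic pencil. Both come from the indefinite intersection form having only one positive direction.
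\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the problem, posed by Ruberman and Starkston \cite{RS}, of deciding which incidence patterns of lines can be realized in $\CP^2$ when complex lines are replaced by symplectic, smooth or locally flat spheres. We solve it, in all three categories, for Dowling geometries of rank three. We start with a symplectic form of the result, which is the simplest to state.

\subsection{Latin squares and symplectic arrangements}

A \emph{topological arrangement} is a finite collection of oriented, locally flat $2$-spheres in $\CP^2$, called \emph{lines}, with the following properties. Each line is homologous to a complex line, and any two meet in exactly one point. Every such \emph{multiple point} has an oriented chart in which the lines through it become complex lines through $0\in\C^2$. The arrangement is \emph{smooth} if its lines are smooth. It is \emph{symplectic} if they are all $J$-holomorphic for one almost complex structure $J$ tamed by the Fubini--Study form. The \emph{type} of an arrangement records which sets of lines are concurrent.

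These objects are considerably more flexible than complex arrangements. Every real pseudoline arrangement extends to a symplectic one \cite{RS}, so that classical incidence theorems, such as that of Pappus, fail. In the other direction, Ruberman and Starkston used branched covers to show that the projective plane over a finite field has no topological realization. Aceto and Golla \cite{AG} extended this to all finite projective planes, and found numerical restrictions on arrangements with large multiplicities.

A natural place to test for rigidity is among the types that are extremal in the complex setting. An arrangement of $3k$ lines has the \emph{Hirzebruch property} if there are exactly $k+1$ multiple points on each line. Such arrangements give equality in Langer's lower bound for the sum of the multiplicities \cite{Langer}. Hirzebruch \cite{Hir} asked whether every complex example comes from a finite reflection group, and Panov \cite{Panov} proved this for real arrangements; see also \cite{dB}. Among the reflection arrangements there are two infinite families:
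\begin{align}
 (x^d-y^d)(y^d-z^d)(z^d-x^d)&=0, \label{eq:ceva}\\
 xyz\,(x^d-y^d)(y^d-z^d)(z^d-x^d)&=0. \label{eq:monomial}
\end{align}

Both families have a great many combinatorial imitations. A \emph{Latin square} of order $d$ is a subset $Q\subset A_1\times A_2\times A_3$, where each $A_i$ has $d$ elements, which projects bijectively to the product of any two factors. We call $Q$ \emph{cyclic} if there are bijections $\theta:A_i\to\Z/d$ such that
\begin{equation}\label{eq:cyclic}
 \theta(a_1)+\theta(a_2)+\theta(a_3)=0\qquad\text{for all }(a_1,a_2,a_3)\in Q.
\end{equation}
Let $\cN(Q)$ be the type whose set of lines is $A_1\sqcup A_2\sqcup A_3$, in which the lines of $A_i$ pass through a common \emph{center} $o_i$, and whose other multiple points are $d^2$ triple points indexed by $Q$. For $d\geq2$ it has the Hirzebruch property, and for cyclic $Q$ it is the type of \eqref{eq:ceva}.

The number of Latin squares grows like $d^{(1+o(1))d^2}$. For a fixed $d$, they all give the same number of points of each multiplicity on each line. Hence no inequality among these numbers can separate any of them from \eqref{eq:ceva}. Nevertheless, we have:

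\begin{theorem}\label{thm:symp}
Let $Q$ be a Latin square. There is a symplectic arrangement of type $\cN(Q)$ if and only if $Q$ is cyclic.
\end{theorem}

For complex lines this is classical: in suitable coordinates, the three pencils become cosets of a finite subgroup of $\C^\times$. See for example \cite{Yuz}. That argument has no symplectic counterpart, because the commutativity of multiplication is itself a form of Pappus's theorem.

\subsection{Locally flat realizations of Dowling geometries}

Theorem \ref{thm:symp} follows from two results in the locally flat category. Joining the centers of $\cN(Q)$ by lines produces one of two types. In the \emph{Dowling geometry} $\cD(Q)$ there are three new lines $\Delta_1,\Delta_2,\Delta_3$, where $\Delta_i$ contains the two centers other than $o_i$ and meets each line of $A_i$ in a double point. This type again has the Hirzebruch property, and for cyclic $Q$ it is the type of \eqref{eq:monomial}. In the \emph{collinear} type $\cC(Q)$ there is one new line $\Delta$, which contains all three centers. The following is our main result.

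\begin{theorem}\label{thm:main}
Let $Q$ be a Latin square. There is a topological arrangement of type $\cD(Q)$ if and only if $Q$ is cyclic. In particular, complex, symplectic, smooth and topological realizability are equivalent for these types.
\end{theorem}

When $Q$ is the multiplication table of a finite group, $\cD(Q)$ is the rank three geometry studied by Dowling \cite{Dowling}. He showed that it is representable over $\C$ exactly when the group is cyclic. Theorem \ref{thm:main} shows that this restriction, together with the associative law, is already forced by the topology of $\CP^2$. For the other type we prove:

\begin{theorem}\label{thm:collinear}
If $Q$ has order at least $2$, there is no topological arrangement of type $\cC(Q)$.
\end{theorem}

\noindent In order $2$ this is the Fano plane, treated in \cite{RS}.

Here is the idea of the proofs. The arrangement \eqref{eq:monomial} supports two pencils of curves, containing respectively the three members
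\[
 x^d-y^d,\quad y^d-z^d,\quad z^d-x^d
 \qquad\text{and}\qquad
 z^d(x^d-y^d),\quad x^d(y^d-z^d),\quad y^d(z^d-x^d).
\]
These form a net and a multinet in the sense of Falk and Yuzvinsky \cite{FY}. After blowing up, each triple becomes three disjoint fibers of a fibration. A topological arrangement of type $\cD(Q)$ has no fibrations, but it still has the two triples of disjoint homologous cycles.

Comparing cup products in the complements of the two triples produces maps $\theta:A_i\to\Z/d$ that satisfy \eqref{eq:cyclic}. To see that they are bijective, we lift one cycle of a triple to the infinite cyclic cover of the complement of the other two, and show that it becomes a torsion class. At both steps, a class of square zero is forced to vanish because it lies in a negative definite space.

On a projective surface, Totaro \cite{Totaro} and Pereira \cite{Pereira} showed that three disjoint connected divisors with proportional classes always belong to a fibration. Propositions \ref{prop:area} and \ref{prop:torsion} may be viewed as topological substitutes for that theorem. The maps $\theta$ are defined by linking numbers, and are close in spirit to the invariant of Artal Bartolo, Florens and Guerville-Ball\'e \cite{AFG}. Our passage from the infinite cyclic cover to covers of prime degree follows Milnor \cite{Milnor} and Casson--Gordon \cite{CG}.

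\subsection{Modular points}

A multiple point is \emph{modular} if every other multiple point is joined to it by a line of the arrangement. An arrangement is a \emph{near-pencil} if all but one of its lines are concurrent. Complex arrangements with at least three modular points were classified by Hanumanthu and Harbourne \cite{HH}; see also Abe and Dimca \cite{AD}. We show that allowing locally flat lines adds no new types.

\begin{theorem}\label{thm:modular}
A topological arrangement with at least three modular points is either a near-pencil or has the type of \eqref{eq:monomial} for some $d\geq1$.
\end{theorem}

Every point of a finite projective plane is modular, so this includes the non-realizability results for such planes from \cite{RS,AG}.

\subsection{Concluding remarks}

Our results bear on the following flexible version of Hirzebruch's question.

\begin{question}\label{q:hirz}
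Does every symplectic, or even topological, arrangement with the Hirzebruch property have the type of a complex arrangement?
\end{question}

\noindent Theorems \ref{thm:symp} and \ref{thm:main} give a positive answer for symplectic arrangements of type $\cN(Q)$ and for topological arrangements of type $\cD(Q)$. We do not answer Question \ref{q:hirz} in general.

Two further limitations should be noted. We do not know whether Theorem \ref{thm:symp} holds for smooth or topological arrangements, where there may be no line joining two of the centers. Also, we determine only the type of an arrangement, and say nothing about its isotopy class.

\vspace{0.25cm}

\noindent\textbf{Outline.}\; Section \ref{sec:prelim} introduces the two triples of cycles and their linking maps. In Section \ref{sec:labels} we define $\theta$ and establish \eqref{eq:cyclic}. Section \ref{sec:covers} studies the infinite cyclic cover. Theorems \ref{thm:symp}, \ref{thm:main} and \ref{thm:collinear} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:modular} in Section \ref{sec:modular}.

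\section{Topological preliminaries}\label{sec:prelim}

We first pass to a blow-up in which the three pencils are disjoint, and then construct circle-valued maps that measure linking with them. Indices $i$ are read modulo $3$.

We use standard facts about topological $4$-manifolds. Locally flat surfaces have normal bundles \cite[\S9.3]{FQ}, so a union of locally flat spheres with transverse double points has a plumbing neighborhood. Poincar\'e--Lefschetz duality and intersection forms are available with local coefficients; see \cite{FNOP}.

\subsection{Blow-ups and combs}

Fix a Latin square $Q$ of order $d\geq1$, and a topological arrangement $\cA$ with a subarrangement of type $\cD(Q)$ or $\cC(Q)$. Using the charts at the multiple points of $\cA$, blow up the three centers $o_i$ and the $d^2$ points $v\in Q$. Call the resulting manifold $X$, and the exceptional spheres $E_i$ and $E_v$. A line and its proper transform are denoted by the same symbol.

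The manifold $X$ is simply connected, with $b^+(X)=1$ and $b_2(X)=d^2+4$. If $H$ is the class of a complex line, then
\begin{equation}\label{eq:classes}
 [\ell]=H-E_i-\sum_{v\in\ell}E_v\quad(\ell\in A_i),
 \qquad [\Delta_i]=H-E_{i+1}-E_{i+2}.
\end{equation}

\begin{definition}
Set $S_i=E_i$ for all $i$, or, in the case of $\cD(Q)$, alternatively set $S_i=\Delta_i$ for all $i$. For either choice, define subsets and $2$-cycles
\[
 D_i=S_i\cup\bigcup_{\ell\in A_i}\ell,\qquad F_i=d\,S_i+\sum_{\ell\in A_i}\ell.
\]
We call $D=D_1\cup D_2\cup D_3$ a \emph{triple of combs}, with \emph{spines} $S_i$. $\diamd$
\end{definition}

\begin{lemma}\label{lem:combs}
Either triple of combs has the following properties.
\begin{itemize}
\item[\rm(i)] The sets $D_i$ are pairwise disjoint. The lines of $A_i$ are pairwise disjoint, each meets $S_i$ in one positive transverse point, and $S_i\cdot S_i=-1$. In particular, $D_i$ is simply connected.
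\item[\rm(ii)] For $v=(a_1,a_2,a_3)\in Q$, the sphere $E_v$ meets $D_i$ in one positive transverse point, which lies on $a_i$.
\item[\rm(iii)] The cycles $F_1,F_2,F_3$ represent the same class $F\in H_2(X;\Z)$. It satisfies $F\cdot F=0$ and $F\cdot E_v=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) can be read off from the type. By \eqref{eq:classes}, the class of $F_i$ for the two choices of spines is respectively
\[
 dH-\sum_{v\in Q}E_v,\qquad 2dH-d(E_1+E_2+E_3)-\sum_{v\in Q}E_v.
\]
This gives (iii).
\end{proof}

The condition $b^+(X)=1$ will enter through the following elementary property of a non-zero null vector in a Lorentzian space:
\begin{equation}\label{eq:cone}
 \text{if } y\in H_2(X;\R) \text{ satisfies } y\cdot F=0 \text{ and } y\notin\R F,\text{ then } y\cdot y<0.
\end{equation}

\subsection{Linking maps}

Let $Z\subset X$ be a union of locally flat spheres with transverse double points. Its complement is connected, and duality gives an exact sequence
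\begin{equation}\label{eq:duality}
 H_2(X\setminus Z)\longrightarrow H_2(X)\longrightarrow H^2(Z)\longrightarrow H_1(X\setminus Z)\longrightarrow0.
\end{equation}
Thus $H_1(X\setminus Z)$ is generated by the meridians $\mu_C$ of the spheres $C\subset Z$, subject to the relations $\sum_C(y\cdot C)\mu_C=0$ for $y\in H_2(X)$. A class in $H^1(X\setminus Z;\Z)$ is therefore the same as a null-homologous cycle $\sum n_CC$, where $n_C$ is its value on $\mu_C$.

Given a triple of combs, let
\[
 \alpha_i\in H^1\big(X\setminus(D_{i+1}\cup D_{i+2});\Z\big)
\]
correspond to $F_{i+1}-F_{i+2}$. On $X\setminus D$ we have $\alpha_1+\alpha_2+\alpha_3=0$.

\begin{lemma}\label{lem:maps}
There are continuous maps $g_i:X\setminus(D_{i+1}\cup D_{i+2})\to\R/\Z$ representing the classes $\alpha_i$, such that $g_i=0$ near $D_i$ and $g_1+g_2+g_3=0$ on $X\setminus D$.
\end{lemma}

\begin{proof}
Start with any representatives $h_i$. Their sum is null-homotopic on $X\setminus D$, so it has a real-valued lift $s$. Let $\beta_1,\beta_2,\beta_3$ be a partition of unity on $X$ with $\beta_i=0$ near $D_i$. Then $\beta_is$ extends by zero across $D_i$. Replacing $h_i$ by $h_i-\beta_is$, we may assume that $h_1+h_2+h_3=0$.

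Choose disjoint plumbing neighborhoods $N_i$ of the $D_i$. These are simply connected, so $h_i$ has a real-valued lift on $N_i$. Multiply this lift by a cutoff function that is supported in the interior of $N_i$ and equal to $1$ near $D_i$. This gives a function $r_i:X\to\R$, and we take $g_i=h_i-r_i+r_{i-1}$.
\end{proof}

We call $g=(g_1,g_2,g_3)$ a \emph{linking map} for $D$.

\section{Labels from cup products}\label{sec:labels}

The goal of this section is to attach an element of $\Z/d$ to each line in the three pencils of a Dowling geometry. We first show that a linking map has the same area on all of the spheres $E_v$. Comparing these areas for the two triples of combs then yields \eqref{eq:cyclic}.

\subsection{Areas}

Consider the torus and the union of three circles given by
\[
 T=\{u\in(\R/\Z)^3:\ u_1+u_2+u_3=0\},\qquad
 \Gamma=\{u\in T:\ u_i=0\text{ for some }i\}.
\]
The form $du_1\wedge du_2$ defines a class $\mathbf a\in H^2(T,\Gamma;\R)$. For a compact oriented surface $\Pi$ and a map $g:(\Pi,\partial\Pi)\to(T,\Gamma)$, put
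\[
 \area(g)=\langle g^*\mathbf a,[\Pi]\rangle.
\]
This depends only on the homotopy class of $g$ as a map of pairs.

For $v=(a_1,a_2,a_3)\in Q$, let $\Pi_v$ be the pair of pants obtained from $E_v$ by removing small open disks around the three points $E_v\cap a_i$. Write $\partial_i$ for the boundary circle around $E_v\cap a_i$. With the boundary orientation, it is homologous to $-\mu_{a_i}$. If the disks are small enough, a linking map restricts to $g:\Pi_v\to T$ satisfying
\begin{equation}\label{eq:boundary}
 g_i|_{\partial_i}=0,\qquad \deg\big(g_{i+1}|_{\partial_i}\big)=1.
\end{equation}

\begin{prop}\label{prop:area}
Let $g$ be a linking map for a triple of combs. Then $\area(g|_{\Pi_v})$ is independent of $v\in Q$.
\end{prop}

\begin{proof}
There is an open neighborhood $O$ of $D$ with $g(O\setminus D)\subset\Gamma$. Let $\omega$ be the image of $\mathbf a$ under
\[
 H^*(T,\Gamma;\R)\xrightarrow{\ g^*\ }H^*(X\setminus D,O\setminus D;\R)\cong H^*(X,O;\R)\longrightarrow H^*(X;\R).
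\]
Then $\langle\omega,E_v\rangle=\area(g|_{\Pi_v})$. Each of the above maps respects cup products, and $\mathbf a^2=0$ for dimension reasons. Hence $\omega^2=0$. Moreover, $\omega$ restricts to zero on $O$, so $\langle\omega,F\rangle=0$. By \eqref{eq:cone}, the Poincar\'e dual of $\omega$ is $cF$ for some $c\in\R$. As $F\cdot E_v=1$, all of the areas equal $c$.
\end{proof}

\begin{lemma}\label{lem:stokes}
Suppose $g:\Pi_v\to T$ satisfies \eqref{eq:boundary}. Let $\phi:\Pi_v\to\R^3$ be a continuous map with $\phi_1+\phi_2+\phi_3=0$, such that $\phi_i$ takes a constant value $n_i$ on $\partial_i$, with $n_i\in\Z$. Then
\[
 \area(g+\phi)-\area(g)=n_1+n_2+n_3.
\]
\end{lemma}

\begin{proof}
After homotopies that preserve the boundary conditions, we may assume that $g$ and $\phi$ are smooth. By Stokes' theorem, the difference of areas is
\[
 \int_{\partial\Pi_v}\phi_1\,dg_2-\phi_2\,dg_1+\phi_1\,d\phi_2.
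\]
The last term is exact on each $\partial_i$, since one of $\phi_1$, $\phi_2$, $\phi_1+\phi_2$ is constant there. The sum of the first two terms restricts to $n_1\,dg_2$ on $\partial_1$, to $n_2\,dg_3$ on $\partial_2$, and to $n_3\,dg_1$ on $\partial_3$. Now apply \eqref{eq:boundary}.
\end{proof}

\subsection{The labels}\label{subsec:labels}

Assume now that the subarrangement has type $\cD(Q)$. Let $D$ be the triple of combs with spines $E_i$, and $D'$ the one with spines $\Delta_i$. Choose linking maps $g$ and $g'$ for them. Both $g_i$ and $g_i'$ are defined on the connected open set
\[
 V_i=X\setminus\big(D_{i+1}\cup D_{i+2}\cup D'_{i+1}\cup D'_{i+2}\big),
\]
which contains every line of $A_i$.

The difference $g_i'-g_i$ has degree $0$ on the meridians of the lines in $A_{i+1}\cup A_{i+2}$, and degree $\pm d$ on the meridians of the four deleted spines. These meridians generate $H_1(V_i)$. Consequently $g_i'-g_i$ has a lift
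\begin{equation}\label{eq:lift}
 k_i:V_i\longrightarrow\R/d\Z.
\end{equation}
On the connected set $V_1\cap V_2\cap V_3$, the sum $k_1+k_2+k_3$ is a lift of zero, and so it is constant. We choose the lifts so that this constant is zero.

\begin{definition}
Near a line $\ell\in A_i$, both $g_i$ and $g_i'$ vanish. Hence $k_i$ takes a constant value in $\Z/d$ there. This value is the \emph{label} $\theta(\ell)$. $\diamd$
\end{definition}

\begin{prop}\label{prop:labels}
The sum $\theta(a_1)+\theta(a_2)+\theta(a_3)\in\Z/d$ is the same for all $(a_1,a_2,a_3)\in Q$.
\end{prop}

\begin{proof}
Let $v=(a_1,a_2,a_3)$. The surface $\Pi_v$ lies in $V_1\cap V_2\cap V_3$, and each $k_i$ has degree zero on its three boundary circles. Thus $k_1$ and $k_2$ have real-valued lifts $\phi_1$ and $\phi_2$ on $\Pi_v$, and $\phi_3=-\phi_1-\phi_2$ is a lift of $k_3$. On $\partial_i$, the function $\phi_i$ is an integer constant congruent to $\theta(a_i)$ modulo $d$. Since $g'=g+\phi$ on $\Pi_v$, Lemma \ref{lem:stokes} shows that
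\[
 \area(g'|_{\Pi_v})-\area(g|_{\Pi_v})
\]
is an integer congruent to $\theta(a_1)+\theta(a_2)+\theta(a_3)$. By Proposition \ref{prop:area}, applied to both triples, this integer does not depend on $v$.
\end{proof}

Nothing so far prevents $\theta$ from being constant on each pencil. The next section provides the tool for ruling this out.

\section{Cyclic covers}\label{sec:covers}

Throughout this section, $D$ is either triple of combs and $g$ is a linking map for it. We study the class of $F_3$ in the infinite cyclic cover of $X\setminus(D_1\cup D_2)$, and deduce a constraint on the way any other line meets $D_3$.

\subsection{The complement of two combs}

Let $Y$ be the complement in $X$ of small open plumbing neighborhoods of $D_1$ and $D_2$. It is a compact manifold with two boundary components $\partial_1Y$ and $\partial_2Y$, and it contains $D_3$ in its interior. Put $r=d^2-2d+2$.

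\begin{lemma}\label{lem:Y}
The manifold $Y$ has the following properties.
\begin{itemize}
\item[\rm(i)] The map $\alpha_3:H_1(Y;\Z)\to\Z$ is an isomorphism, and the first homology of each boundary component surjects onto $H_1(Y;\Z)$.
\item[\rm(ii)] $\chi(Y)=r$.
\item[\rm(iii)] $H_2(Y;\Q)$ has a negative definite subspace of dimension $r$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{eq:duality} with $Z=D_1\cup D_2$. The classes $E_v$ give the relations $\mu_{a_1}+\mu_{a_2}=0$ for all $a_1\in A_1$ and $a_2\in A_2$. For $i=1,2$, the class $S_i$ gives $\mu_{S_i}=\sum_{\ell\in A_i}\mu_\ell$. So $H_1(Y;\Z)$ is generated by the meridian of any one line in $A_1\cup A_2$, and $\alpha_3$ takes the value $\pm1$ on it. This proves (i). Item (ii) follows from $\chi(X)=d^2+6$ and $\chi(D_i)=d+2$.

The $2d+2$ spheres in $D_1\cup D_2$ span a subspace of $H_2(X;\Q)$ of dimension at most $2d+1$, because $F_1$ and $F_2$ are homologous. By \eqref{eq:duality}, the image of $H_2(Y;\Q)$ is the orthogonal complement of this subspace. It has dimension at least $d^2+4-(2d+1)=r+1$, and it is orthogonal to $F$. Item (iii) now follows from \eqref{eq:cone}.
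\end{proof}

Consider the infinite cyclic cover
\[
 \widetilde Y=\{(y,s)\in Y\times\R:\ g_3(y)=s\bmod1\},
\]
with deck transformation $t(y,s)=(y,s+1)$. Its rational homology groups are finitely generated modules over the principal ideal domain $\Lambda=\Q[t^{\pm1}]$.

\begin{lemma}\label{lem:cover}
The module $H_2(\widetilde Y;\Q)$ has rank $r$ and surjects onto $H_2(Y;\Q)$. Its torsion submodule is annihilated by $(t-1)h(t)$ for some $h\in\Z[t^{\pm1}]$ with $h(1)=1$.
\end{lemma}

\begin{proof}
We use Milnor's exact sequence \cite{Milnor}
\[
 \cdots\to H_j(\widetilde Y)\xrightarrow{\ t-1\ }H_j(\widetilde Y)\to H_j(Y)\to H_{j-1}(\widetilde Y)\to\cdots
\]
and its relative version. By Lemma \ref{lem:Y}(i), the map $H_1(Y;\Q)\to H_0(\widetilde Y;\Q)$ is an isomorphism. So $t-1$ is surjective on the finitely generated module $H_1(\widetilde Y;\Q)$. This module is therefore torsion, and $t-1$ is also injective on it. It follows that $H_2(\widetilde Y;\Q)\to H_2(Y;\Q)$ is onto.

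Lemma \ref{lem:Y}(i) also gives $H_1(Y,\partial_1Y;\Z)=0$. Hence $t-1$ is surjective on the finitely generated $\Z[t^{\pm1}]$-module $H_1(\widetilde Y,\partial_1\widetilde Y;\Z)$. By Nakayama's lemma, this module is annihilated by some $f\in\Z[t^{\pm1}]$ with $f(1)=1$. The preimage $\partial_2\widetilde Y$ of $\partial_2Y$ is connected, so there is an exact sequence
\[
 H_1(\widetilde Y,\partial_1\widetilde Y;\Q)\longrightarrow M\longrightarrow\Lambda/(t-1),
 \qquad M=H_1(\widetilde Y,\partial\widetilde Y;\Q).
\]
Thus $(t-1)f$ annihilates $M$.

Up to the involution $t\mapsto t^{-1}$, duality identifies $H_j(\widetilde Y;\Q)$ with $H^{4-j}(Y,\partial Y;\Lambda)$. By the universal coefficient theorem, $H_3(\widetilde Y;\Q)$ has the same rank as $M$, namely zero. The same theorem identifies the torsion submodule of $H_2(\widetilde Y;\Q)$ with $\operatorname{Ext}_\Lambda(M,\Lambda)$, again up to the involution. We may therefore take $h(t)=f(t)f(t^{-1})$.

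Finally, $H_j(\widetilde Y;\Q)$ has rank zero for all $j\neq2$, so the rank in degree $2$ is $\chi(Y)=r$.
\end{proof}

\subsection{The third comb is a torsion class}

Since $g_3$ vanishes near $D_3$, the cycle $F_3$ lifts to the cycle $F_3\times\{0\}$ in $\widetilde Y$. Write $\widetilde F\in H_2(\widetilde Y;\Q)$ for its class.

\begin{prop}\label{prop:torsion}
With $h$ as in Lemma \ref{lem:cover}, we have $(t-1)h(t)\,\widetilde F=0$.
\end{prop}

\begin{proof}
It suffices to show that $\widetilde F$ is torsion. Let
\[
 \lambda(x,y)=\sum_{j\in\Z}(x\cdot t^jy)\,t^j
\]
be the Hermitian intersection form on $H_2(\widetilde Y;\Q)$. Its value at $t=1$ is the intersection number of the images of $x$ and $y$ in $Y$. The translates of $D_3\times\{0\}$ are pairwise disjoint, and a neighborhood of each projects homeomorphically to $Y$. Hence $\lambda(\widetilde F,\widetilde F)=F\cdot F=0$.

By Lemmas \ref{lem:Y}(iii) and \ref{lem:cover}, there are classes $y_1,\dots,y_r\in H_2(\widetilde Y;\Q)$ whose Gram matrix $G(t)=(\lambda(y_j,y_k))$ is negative definite at $t=1$. In particular $\det G(t)\neq0$, so these classes are independent over $\Lambda$. As the module has rank $r$, there is a relation
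\[
 b\,\widetilde F=\sum_{j=1}^r b_jy_j,\qquad b,b_j\in\Lambda,\quad b\neq0.
\]
Pair each side with itself, and evaluate at a complex number $z$ with $|z|=1$. This gives
\[
 \sum_{j,k}b_j(z)\,\overline{b_k(z)}\,G_{jk}(z)=0.
\]
For $z$ close to $1$, the Hermitian matrix $G(z)$ is negative definite. So each $b_j$ vanishes on an arc of the unit circle, and is therefore zero. We conclude that $b\,\widetilde F=0$.
\end{proof}

\subsection{Intersections with another line}

Let $S\subset X$ be the proper transform of a line of $\cA$ that is not contained in $D$. For $x\in S\cap D_i$, let $m_x>0$ be the local intersection number of $S$ with $F_i$. This is the sum of the coefficients in $F_i$ of the spheres passing through $x$. Put $S^\circ=S\setminus(D_1\cup D_2)$.

\begin{prop}\label{prop:sum}
Let $p$ be a prime dividing $m_x$ for every $x\in S\cap(D_1\cup D_2)$, and let $\zeta=e^{2\pi\sqrt{-1}/p}$. Then $g_3|_{S^\circ}$ has a lift $k:S^\circ\to\R/p\Z$. Every such lift satisfies
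\begin{equation}\label{eq:sum}
 \sum_{x\in S\cap D_3}m_x\,\zeta^{k(x)}=0.
\end{equation}
\end{prop}

\noindent Note that $k(x)\in\Z/p$ for $x\in D_3$, because $g_3(x)=0$.

\begin{proof}
The group $H_1(S^\circ)$ is generated by small loops around the punctures $x$, on which $g_3$ has degree $\pm m_x$. Hence the lift exists. Its graph $\widehat S$ is a properly embedded oriented surface in the $p$-fold cover
\[
 Y_p=\{(y,s)\in(X\setminus(D_1\cup D_2))\times\R/p\Z:\ g_3(y)=s\bmod1\}.
\]
So $\widehat S$ has a well-defined intersection number with each class in $H_2(Y_p;\Q)$. Let $\pi:\widetilde Y\to Y_p$ be the natural map, and define a $\Q$-linear map
\[
 I:H_2(\widetilde Y;\Q)\to\C,\qquad I(y)=\sum_{j=0}^{p-1}\zeta^j\,\big(\pi_*(t^jy)\cdot\widehat S\big).
\]
It satisfies $I(ty)=\zeta^{-1}I(y)$. The cycle $F_3\times\{j\}$ meets $\widehat S$ over exactly those $x\in S\cap D_3$ with $k(x)=j$, and does so with multiplicity $m_x$. Thus $I(\widetilde F)$ is the left side of \eqref{eq:sum}.

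By Proposition \ref{prop:torsion},
\[
 (\zeta^{-1}-1)\,h(\zeta^{-1})\,I(\widetilde F)=0.
\]
If $h(\zeta^{-1})$ were zero, then $1+t+\dots+t^{p-1}$ would divide $h$ in $\Z[t^{\pm1}]$, and $p$ would divide $h(1)=1$. Therefore $I(\widetilde F)=0$.
\end{proof}

A rational function of degree at least $2$ cannot be totally ramified over three points. The following is the analogue of this fact in our setting.

\begin{cor}\label{cor:ramified}
If $S$ meets each of $D_1,D_2,D_3$ in exactly one point, then $S\cdot F=1$.
\end{cor}

\begin{proof}
At each of the three points we have $m_x=S\cdot F$. If some prime divided this number, Proposition \ref{prop:sum} would apply, and the sum \eqref{eq:sum} would consist of a single non-zero term.
\end{proof}

\section{Proofs of the rigidity theorems}\label{sec:proofs}

We now combine the results of the last two sections. The topological statements come first, and the symplectic one is deduced from them.

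\subsection{Topological arrangements}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Q$ is cyclic, then \eqref{eq:monomial} realizes $\cD(Q)$. Indeed, for a primitive $d$-th root of unity $\xi$, the lines $y=\xi^az$, $z=\xi^bx$ and $x=\xi^cy$ are concurrent exactly when $a+b+c\equiv0\pmod d$.

Conversely, suppose that $\cD(Q)$ has a topological realization, and use the notation of Subsection \ref{subsec:labels}. Let $p$ be a prime dividing $d$. We apply Proposition \ref{prop:sum} to the triple $D$ with spines $E_i$, and to the line $S=\Delta_3$. This line meets $D_1\cup D_2$ in one point of $E_1$ and one point of $E_2$, each with $m_x=d$. It misses $E_3$, and meets each line of $A_3$ once, with $m_x=1$.

The annulus $S^\circ$ lies in $V_3$, and $g_3'$ vanishes on it because $\Delta_3\subset D_3'$. By \eqref{eq:lift}, the reduction of $-k_3$ modulo $p$ is thus a lift of $g_3|_{S^\circ}$. Equation \eqref{eq:sum} becomes
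\[
 \sum_{\ell\in A_3}\zeta^{-\theta(\ell)}=0.
\]
In particular, the labels on $A_3$ are not all congruent modulo $p$. Since this holds for each prime dividing $d$, the differences of these labels generate $\Z/d$.

By Proposition \ref{prop:labels}, we may add a constant to the labels on $A_3$ so that \eqref{eq:cyclic} holds. Each $a_3\in A_3$ determines a bijection between $A_1$ and $A_2$, which gives an equality of subsets of $\Z/d$:
\[
 \theta(A_1)+\theta(a_3)=-\theta(A_2).
\]
The right side does not depend on $a_3$. So $\theta(A_1)$ is invariant under translation by differences of labels on $A_3$, and hence is all of $\Z/d$. Fixing one of the three lines in \eqref{eq:cyclic} and varying the other two shows that $\theta(A_2)$ and $\theta(A_3)$ are also all of $\Z/d$. As each $A_i$ has $d$ elements, the three maps $\theta:A_i\to\Z/d$ are bijections. Thus $Q$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collinear}]
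Suppose that $\cC(Q)$ has a topological realization, and take the triple of combs with spines $E_i$. In $X$, the line $\Delta$ is disjoint from all lines of the three pencils and meets each $E_i$ once. So it meets each $D_i$ in one point, and $\Delta\cdot F=d$. Corollary \ref{cor:ramified} gives $d=1$.
\end{proof}

\begin{remark}
These arguments use only the integral homology and the intersection form of the ambient manifold. Theorems \ref{thm:main} and \ref{thm:collinear} therefore give the same obstructions in any closed oriented topological $4$-manifold with the integral cohomology ring of $\CP^2$. $\diamd$
\end{remark}

\subsection{Symplectic arrangements}

Let $J$ be a tame almost complex structure on $\CP^2$. We need the following results of Gromov \cite{Gromov}; see also \cite{MS}. Any two distinct points lie on a unique $J$-holomorphic sphere in the class of a line, and this sphere is embedded. Two distinct such spheres meet exactly once, positively and transversely.

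Any finite collection of these spheres is a topological arrangement. Indeed, at a multiple point their tangent planes are distinct complex lines for $J$. Rescaling gives an isotopy of the links in small concentric $3$-spheres to the link of these tangent planes, and isotopy extension provides the required chart.

\begin{proof}[Proof of Theorem \ref{thm:symp}]
A cyclic Latin square is realized by \eqref{eq:ceva}, and every Latin square of order $1$ is cyclic. So suppose that $d\geq2$, and that $\cN(Q)$ is realized by $J$-holomorphic lines.

Add the $J$-holomorphic lines through the pairs of centers. None of them belongs to the original arrangement, as no line of $\cN(Q)$ contains two centers. None of them passes through a point of $Q$, since it would then meet some original line twice.

If one of the new lines contains all three centers, we have a topological arrangement of type $\cC(Q)$, contrary to Theorem \ref{thm:collinear}. Otherwise there are three distinct new lines, which meet each other only at the centers. The enlarged arrangement then has type $\cD(Q)$, and $Q$ is cyclic by Theorem \ref{thm:main}.
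\end{proof}

\section{Application to modular points}\label{sec:modular}

Three modular points always give rise to a Latin square, to which the theorems above apply. What remains is to exclude additional lines. For this we use Corollary \ref{cor:ramified} once more, now for the second triple of combs.

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Let $o_1,o_2,o_3$ be distinct modular points of a topological arrangement $\cA$. Any two of them are joined by a line of $\cA$. Let $A_i$ be the set of lines through $o_i$ that contain neither of the other two points.

If $a_1\in A_1$ and $a_2\in A_2$, then $a_1\cap a_2$ does not lie on a line joining two of the $o_i$. Since $o_3$ is modular, this point lies on a unique line of $A_3$. The same holds after permuting the indices. Consequently, either at least two of the sets $A_i$ are empty, or the concurrent triples form a Latin square $Q$ of some order $d\geq1$.

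Suppose first that the $o_i$ lie on one line $\Delta$. No $A_i$ is empty, because each $o_i$ is a multiple point. So $\cA$ contains $\cC(Q)$, and $d=1$ by Theorem \ref{thm:collinear}. Write $A_i=\{a_i\}$, and let $v$ be the common point of these three lines. Any further line meets $a_1$ at a point other than $o_1$. This point must be joined to $o_2$, so it is $v$. Thus $\cA$ is a near-pencil.

Now suppose that the $o_i$ are joined by three distinct lines $\Delta_1,\Delta_2,\Delta_3$. If two of the sets, say $A_1$ and $A_2$, are empty, then modularity of $o_1$ and $o_2$ places every multiple point in
\[
 (\Delta_2\cup\Delta_3)\cap(\Delta_1\cup\Delta_3)=\Delta_3\cup\{o_3\}.
\]
Any line outside the triangle must then meet $\Delta_1$ at $o_3$, and again $\cA$ is a near-pencil.

In the remaining case $\cA$ contains $\cD(Q)$, and $Q$ is cyclic by Theorem \ref{thm:main}. Suppose that $\cA$ has another line $S$. It contains none of the $o_i$. By modularity of $o_i$, the point $S\cap\Delta_i$ lies on some line $\ell_i\in A_i$. For any other $\ell\in A_i$, the point $S\cap\ell$ is not on the triangle, and modularity of $o_{i+1}$ shows that it is a point of $Q$.

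It follows that in $X$, the line $S$ meets the comb with spine $\Delta_i$ only at $\Delta_i\cap\ell_i$. The local intersection number with the corresponding cycle is $d+1\geq2$. This holds for each $i$, contradicting Corollary \ref{cor:ramified}. Therefore $\cA$ has type $\cD(Q)$ with $Q$ cyclic, which is the type of \eqref{eq:monomial}.
\end{proof}

\end{document}
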